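\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\indic}{\mathbf{1}}

\title{Short Proofs of the Occupation Theorems for Critical Branching
Random Walks in Two or Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lalley and Zheng proved seven theorems on how the $n$th generation of a
critical branching random walk on $\Z^d$, conditioned to be nonempty, is
spread over the lattice. We give short proofs of all seven. (1) The upper
bounds on the largest number of particles at a site, under polynomial and
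under exponential moment hypotheses, come from one induction. (2) In
dimensions $3$ and higher, the limit law for the numbers of
multiplicity-$j$ sites comes from a count of pairs of particles. (3) In
dimension $2$, the bound $O_P(n/\log n)$ on the number of occupied sites
comes from a scalar recursion for its mean, and the theorems on typical
sites and on clustering are quick consequences. No spine decomposition,
change of measure or Gaussian super-solution is needed. The planar proofs
cover every critical offspring law of finite positive variance.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60J80; secondary 60G60, 60F05.

\noindent\emph{Keywords.} Critical branching random walk, occupied sites, clustering.

\section{Introduction}

Let $\mathcal{Q}=\{Q_l\}_{l\geq0}$ be a probability distribution with mean
$1$ and variance $\sigma^2\in(0,\infty)$, and let $d\geq2$. The
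\emph{critical nearest neighbor branching random walk} on $\Z^d$ begins
with one particle at the origin. In each generation every particle is
replaced by a $\mathcal{Q}$-distributed number of children, and each child
is displaced from its parent by a step uniform on $\{x\in\Z^d:|x|\leq1\}$.
All these choices are independent. Write
\begin{align*}
U_n(x)&=\text{number of generation-$n$ particles at $x$},
 & Z_n&=\textstyle\sum_x U_n(x),\\
M_n(j)&=\#\{x:U_n(x)=j\}\quad(j\geq1),
 & V_n&=\max_x U_n(x),\\
\Omega_n&=\#\{x:U_n(x)>0\},
 & G_n&=\{Z_n>0\}.
\end{align*}
The classical theorems of Kolmogorov and Yaglom (see \cite[Chapter~I]{AN}
or \cite{LPP}) state that
\begin{equation}\label{eq:KY}
\pi_n:=P(G_n)\sim\frac{2}{n\sigma^2}
\qquad\text{and}\qquad
\mathcal{L}(Z_n/n\,|\,G_n)\Longrightarrow Y,
\end{equation}
where $Y$ is exponential with mean $\sigma^2/2$. Thus a surviving
population has size of order $n$. Lalley and Zheng \cite{LZ} described how
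these particles are distributed among the sites. This paper gives simpler
proofs of their results, Theorems~\ref{thm:moment}--\ref{thm:ball} below.

\begin{dfn}
We write $X_n=O_P(b_n)$ given $G_n$ when the laws
$\mathcal{L}(X_n/b_n\,|\,G_n)$ are tight, and $X_n=o_P(b_n)$ given $G_n$
when they converge to the unit mass at $0$.
\end{dfn}

\begin{thm}\label{thm:moment}
Let $d\geq3$, and let $\sum_l l^\alpha Q_l<\infty$ for an integer
$\alpha\geq2$. Then $V_n=O_P(n^{1/\alpha})$ given $G_n$. If all moments
are finite, then $V_n=o_P(n^\varepsilon)$ given $G_n$ for every
$\varepsilon>0$.
\end{thm}

\begin{thm}\label{thm:mgf}
Let $\sum_l e^{\delta l}Q_l<\infty$ for some $\delta>0$. Given $G_n$, we
have $V_n=O_P(\log n)$ if $d\geq3$, and $V_n=O_P((\log n)^2)$ if $d=2$.
\end{thm}

\begin{thm}\label{thm:lower}
For every $d\geq2$ there is $\delta>0$ such that
$P(V_n\geq\delta\log n\,|\,G_n)\to1$.
\end{thm}

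\begin{thm}\label{thm:occ3d}
Let $d\geq3$. There are constants $\kappa_j\geq0$, with
$\sum_{j\geq1}j\kappa_j=1$, such that
\[
\mathcal{L}\left(\frac{Z_n}{n},\Big\{\frac{M_n(j)}{n}\Big\}_{j\geq1},
\frac{\Omega_n}{n}\,\Big|\,G_n\right)
\Longrightarrow\Big(1,\{\kappa_j\}_{j\geq1},\sum_j\kappa_j\Big)\,Y .
\]
\end{thm}

The mean of $Y$ is printed in \cite{LZ} as $2/\sigma^2$, which is its
rate. Pek\"oz, R\"ollin and Ross \cite{PRR} obtained a rate of convergence
for the $M_n(j)$ under a third moment hypothesis.

The remaining theorems concern the plane. On $G_n$, choose a particle of
generation $n$ uniformly at random. Its position $S_n$ is the
\emph{typical site}, and we put $T_n=U_n(S_n)$.

\begin{thm}\label{thm:typical}
Let $d=2$. Given $G_n$, we have $T_n=O_P(\log n)$ and
$1/T_n=O_P(1/\log n)$. In particular,
$\liminf_n P(T_n\geq\varepsilon\log n\,|\,G_n)$ tends to $1$ as
$\varepsilon\downarrow0$.
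\end{thm}

In \cite{LZ} the last lower limit is shown to be positive for small
$\varepsilon$.

\begin{thm}\label{thm:occ2d}
Let $d=2$ and $q=\sum_{l\geq2}Q_l$. For all $n\geq2$,
\begin{equation}\label{eq:mass}
E\Omega_n\leq\frac{73}{q\log n}.
\end{equation}
Consequently $\Omega_n=O_P(n/\log n)$ given $G_n$.
\end{thm}

\begin{thm}\label{thm:ball}
Let $d=2$, let $\ell_n\to\infty$ with $\log\ell_n/\log n\to0$, and let
$B(S_n;\ell_n)$ be the set of sites within distance $\ell_n$ of $S_n$.
Given $G_n$,
\begin{enumerate}
\item[(A)] $B(S_n;\ell_n)$ contains $o_P(\ell_n^2)$ vacant sites, and
\item[(B)] $B(S_n;\ell_n)$ contains $O_P(\ell_n^2\log n)$ particles.
\end{enumerate}
\end{thm}

The planar theorems take up most of \cite{LZ}, where they are proved in
detail for $Q_0=Q_2=1/2$. Theorems~\ref{thm:typical} and \ref{thm:ball}
are obtained there from the size-biased tree. Theorem~\ref{thm:occ2d} is
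obtained by verifying, region by region, an explicit super-solution of the
nonlinear equation for the hitting probabilities; compare Bramson, Cox and
Greven \cite{BCG}, and see Gmira and V\'eron \cite{GV} for the
corresponding partial differential equation. Recently Bai, Chen and Lin
\cite{BCL} treated all offspring laws of finite variance. Their bounds on
the hitting probabilities use a spine decomposition and deviation
estimates for an additive functional of the spine. They also find sharp
constants and the limit law of $T_n/\log n$, which we do not attempt here.

The main simplification is in the proof of Theorem~\ref{thm:occ2d}. We
follow only the total mass and the second spatial moment of the hitting
probability function. The second moment confines half of the mass to a
disk, and Cauchy--Schwarz then forces a loss of mass at each step. The
inequality used in this step is of Carlson's type \cite{Ca}. Combining it
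with a decay estimate is in the spirit of Nash \cite{Na}, and of the
density bounds of Bramson and Griffeath \cite{BG} for coalescing walks. A
second simplification is to derive Theorems~\ref{thm:typical} and
\ref{thm:ball} from Theorem~\ref{thm:occ2d}.

For Theorems~\ref{thm:moment}--\ref{thm:occ3d} we keep three ideas from
\cite{LZ}: linear domination of a generating function, a burst of births
at one site, and the splitting of a generation into families. Centering
each family by a multiple of its size is a device of \cite{PRR}. All of
these steps are proved below in shortened form.

Theorems~\ref{thm:moment} and \ref{thm:mgf} are proved in
\S\ref{sec:upper}, Theorem~\ref{thm:lower} in \S\ref{sec:lower}, and
Theorem~\ref{thm:occ3d} in \S\ref{sec:occ3d}.
Theorems~\ref{thm:occ2d}, \ref{thm:typical} and \ref{thm:ball} are proved,
in this order, in \S\S\ref{sec:occ2d}--\ref{sec:ball}, which do not depend
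on \S\S\ref{sec:upper}--\ref{sec:occ3d}.

Let $\PP$ be the transition operator of the underlying random walk, and
let $P_n=\PP^n\delta_0$, so that $EU_n(x)=P_n(x)$ and $EZ_n=1$. Apart from
\eqref{eq:KY}, the only outside result needed for the theorems is the
local limit theorem \cite[Theorem~2.1.1]{LL}: with $a=2/(2d+1)$,
uniformly in $x$,
\begin{equation}\label{eq:llt}
P_n(x)=(2\pi an)^{-d/2}e^{-|x|^2/(2an)}+O(n^{-d/2-1}).
\end{equation}

Two identities will be used repeatedly. Let $\Phi(z)=\sum_lQ_lz^l$. The
children of the initial particle found independent families, so
\begin{equation}\label{eq:gf}
h_{n+1}=\Phi(\PP h_n),\qquad\text{where } h_n(x)=Ez^{U_n(x)},\quad z\geq0,
\end{equation}
with $0^0=1$. Next, for $1\leq i\leq n$, let $N_{n,i}(y)$ count the
ordered pairs of generation-$n$ particles whose last common ancestor lies
in generation $n-i$ and whose positions differ by $y$. The expected number
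of particles in generation $n-i$ is $1$. Each has on average
$\sum_l l(l-1)Q_l=\sigma^2$ ordered pairs of distinct children, and
distinct children found independent families. Hence
\begin{equation}\label{eq:pairs}
EN_{n,i}(y)=\sigma^2\sum_xP_i(x)P_i(x+y)=\sigma^2P_{2i}(y).
\end{equation}

\medskip\noindent\textbf{Notation.} Constants $C$ may depend on $d$,
$\mathcal{Q}$ and $\alpha$, and may change between occurrences. We set
$p_k=\max_xP_k(x)$ and $g_n=p_0+\dots+p_n\geq1$. By \eqref{eq:llt},
$p_k\leq Ck^{-d/2}$ for $k\geq1$. So $g_n$ is bounded if $d\geq3$, and
$g_n=O(\log n)$ if $d=2$.

\section{Proofs of Theorems \ref{thm:moment} and \ref{thm:mgf}}
\label{sec:upper}

For $t>0$ put $w_n(x)=E(1+t)^{U_n(x)}-1$. By \eqref{eq:gf},
\begin{equation}\label{eq:w}
w_0=t\delta_0,\qquad w_{k+1}=\psi(\PP w_k),
\end{equation}
where $\psi(s)=\Phi(1+s)-1=s+\sum_{r\geq2}c_rs^r$ and
$c_r=\sum_lQ_l\binom lr$. Both theorems follow from one bound on
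recursions of this form.

\begin{lemma}\label{lem:w}
Let $\psi(s)=s+O(s^2)$ be any power series with nonnegative coefficients
and positive radius of convergence. There is $\tau\in(0,1)$ such that, for
every $n$, the solution of \eqref{eq:w} with $t=\tau/g_n$ satisfies
$w_n\leq2tP_n$.
\end{lemma}

\begin{proof}
Choose $K\geq1$ with $\psi(s)\leq s+Ks^2$ on $[0,1/K]$, and let
$\tau=1/(4K)$. Then $e^{2Ktg_k}\leq e^{1/2}\leq2$ for $k\leq n$, so it is
enough to show that $w_k\leq te^{2Ktg_k}P_k$ for $k\leq n$. This holds for
$k=0$. If it holds for some $k<n$, then $\PP w_k\leq2tp_{k+1}\leq1/K$, and
therefore
\[
w_{k+1}\leq(1+2Ktp_{k+1})\,\PP w_k\leq te^{2Ktg_{k+1}}P_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mgf}]
The lemma applies to $\psi(s)=\Phi(1+s)-1$. Take $t=\tau/g_n$ and
$h=Ag_n\log n$. Since $1+t\geq e^{t/2}$, Markov's inequality gives
\[
P(V_n\geq h)\leq\frac{\sum_xw_n(x)}{(1+t)^h-1}\leq\frac{2}{n^{A\tau/2}-1}.
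\]
For $A>2/\tau$ this bound, divided by $\pi_n$, tends to $0$ at a
polynomial rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
The derivation of \eqref{eq:w} is valid coefficient by coefficient for the
formal series
\[
w_n(x)=\sum_{r\geq1}t^r\,E\binom{U_n(x)}{r},
\]
with coefficients in $[0,\infty]$. These series have no constant term.
Hence their coefficients up to order $t^\alpha$ do not change if $\psi$ is
replaced in \eqref{eq:w} by the polynomial $s+c_2s^2+\dots+c_\alpha
s^\alpha$, whose coefficients are finite by hypothesis. The new iterates
are polynomials in $t$ with nonnegative coefficients, and
Lemma~\ref{lem:w} applies to them. Keeping only the term of order
$\alpha$, we get
\[
t^\alpha E\binom{U_n(x)}{\alpha}\leq2tP_n(x)\qquad\text{for }t=\tau/g_n .
\]
As $g_n$ is bounded, $\sum_xE\binom{U_n(x)}{\alpha}\leq C$. Now
$\binom u\alpha\geq(u/\alpha)^\alpha$ for integers $u\geq\alpha$. So for
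$A\geq\alpha$,
\[
P(V_n\geq An^{1/\alpha}\,|\,G_n)\leq\frac{C}{A^\alpha n\pi_n}
\leq\frac{C}{A^\alpha}.
\]
The last assertion of the theorem follows on taking $\alpha>1/\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix $l\geq2$ with $Q_l>0$. With probability $\rho=Q_l(2d+1)^{-l}$, a
particle has $l$ children and none of them moves. So it has $l^k$
descendants at its own site $k$ generations later with probability at
least $\rho^{1+l+\dots+l^{k-1}}\geq\rho^{l^k}$.

Let $\delta=1/(4l\log(1/\rho))$. For large $n$ choose $k$ with
$\delta\log n\leq l^k<l\delta\log n$, so that $\rho^{l^k}\geq n^{-1/4}$
and $k=o(n)$. The particles of generation $n-k$ make independent attempts,
whence
\[
P(G_n\cap\{V_n<\delta\log n\})\leq
P(0<Z_{n-k}\leq\sqrt n)+(1-n^{-1/4})^{\sqrt n}.
\]
Both terms are $o(1/n)$, the first by \eqref{eq:KY}. Divide by $\pi_n$.
\qed

\section{Proof of Theorem \ref{thm:occ3d}}\label{sec:occ3d}

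We shall find constants $\kappa_j\geq0$ with $\sum_jj\kappa_j=1$ and
\begin{equation}\label{eq:L1}
E\sum_jj\,|M_n(j)-\kappa_jZ_n|\longrightarrow0 .
\end{equation}
This suffices. Indeed, $n\pi_n$ has a positive limit, so \eqref{eq:L1}
shows that the sum is $o_P(n)$ given $G_n$. The sum also bounds
$|\Omega_n-Z_n\sum_j\kappa_j|$, and the theorem then follows from Yaglom's
theorem.

\subsection{Families and convergence of means}

Let $k\leq n$. Split generation $n$ into families according to the
ancestor $\zeta$ in generation $n-k$. Let $Z^\zeta$ be the size of the
family of $\zeta$, and let $M^\zeta(j)$ be the number of sites holding
exactly $j$ of its members. Given the first $n-k$ generations, the pairs
$(Z^\zeta,M^\zeta)$ are independent copies of $(Z_k,M_k)$.

Classify the particles of generation $n$ by the number of particles at
their site, first counting all particles and then counting only those of
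the same family. The $j$th classes have sizes $jM_n(j)$ and
$j\sum_\zeta M^\zeta(j)$, respectively. A particle changes class only if
it shares its site with a member of another family, and there are at most
$\sum_{i=k+1}^nN_{n,i}(0)$ such particles. By \eqref{eq:pairs},
\begin{equation}\label{eq:overlap}
E\sum_jj\,\Big|M_n(j)-\sum_\zeta M^\zeta(j)\Big|\leq
\varepsilon_k:=2\sigma^2\sum_{i>k}P_{2i}(0),
\end{equation}
and $\varepsilon_k\to0$ because $d\geq3$.

Put $\mu_k(j)=EM_k(j)$. Since $EZ_{n-k}=1$, \eqref{eq:overlap} gives
$\sum_jj|\mu_n(j)-\mu_k(j)|\leq\varepsilon_k$. The probability vectors
$\{j\mu_n(j)\}_j$ are therefore Cauchy in $\ell^1$. Their limit is a
probability vector $\{j\kappa_j\}_j$, and
$\sum_jj|\kappa_j-\mu_k(j)|\leq\varepsilon_k$.

\subsection{Proof of \eqref{eq:L1}}

Fix $k$, and let $D_n(j)=\sum_\zeta(M^\zeta(j)-\mu_k(j)Z^\zeta)$. The
triangle inequality gives
\[
E\sum_jj\,|M_n(j)-\kappa_jZ_n|\leq2\varepsilon_k+\sum_jjE|D_n(j)|.
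\]
Given $Z_{n-k}$, the summands of $D_n(j)$ are independent and centered,
with variance at most $EZ_k^2<\infty$. Two applications of Cauchy--Schwarz
yield
\[
E|D_n(j)|\leq\sqrt{EZ_k^2}\;E\sqrt{Z_{n-k}}\leq\sqrt{\pi_{n-k}\,EZ_k^2}
\longrightarrow0 .
\]
Also $jE|D_n(j)|\leq2j\mu_k(j)$, which is summable in $j$. By dominated
convergence, the upper limit of the left side of \eqref{eq:L1} is at most
$2\varepsilon_k$. Let $k\to\infty$. \qed

\section{Occupied Sites in Dimension 2: Proof of Theorem \ref{thm:occ2d}}
\label{sec:occ2d}

From now on $d=2$. Set
\[
u_n(x)=P(U_n(x)>0),\qquad v_n=\PP u_n,\qquad
m_n=E\Omega_n=\sum_xu_n(x)=\sum_xv_n(x),
\]
and $a_n=m_0+\dots+m_n$. Note that $m_n>0$ and $m_0=a_0=1$. Also $q>0$,
because $\mathcal{Q}$ has mean $1$ and positive variance.

\subsection{Loss of mass}

Taking $z=0$ in \eqref{eq:gf} gives $u_{n+1}=1-\Phi(1-v_n)$. For
$s\in[0,1]$, the quantity $(1-s)^l-1+ls$ is nondecreasing in $l$, vanishes
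for $l=0,1$, and equals $s^2$ for $l=2$. Averaging it over $\mathcal{Q}$
gives $1-\Phi(1-s)\leq s-qs^2$. Thus
\begin{equation}\label{eq:loss}
u_{n+1}\leq v_n-qv_n^2 .
\end{equation}
In particular, $m_n$ is nonincreasing.

A step of the walk is centered and has length at most $1$, so
$\sum_x|x|^2v_n(x)\leq\sum_x|x|^2u_n(x)+m_n$. Since $u_0=\delta_0$ and
$u_{n+1}\leq v_n$, induction gives
\[
\sum_x|x|^2v_n(x)\leq a_n .
\]
By Markov's inequality, $v_n$ has mass at least $m_n/2$ in the disk
$|x|\leq r$, where $r^2=2a_n/m_n\geq1$. This disk contains at most
$(2r+1)^2\leq9r^2=18a_n/m_n$ sites. Summing \eqref{eq:loss} over $x$ and
applying Cauchy--Schwarz on the disk, we obtain
\begin{equation}\label{eq:scalar}
m_n-m_{n+1}\geq q\sum_xv_n(x)^2\geq q\,\frac{(m_n/2)^2}{18a_n/m_n}
=c\,\frac{m_n^3}{a_n},\qquad c:=\frac q{72}.
\end{equation}

\subsection{Solving the recursion}

Divide \eqref{eq:scalar} by $m_nm_{n+1}$, and use $m_n\geq m_{n+1}$ and
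$s\geq\log(1+s)$:
\[
\frac1{m_{n+1}}-\frac1{m_n}\geq c\,\frac{m_{n+1}}{a_n}
\geq c\log\frac{a_{n+1}}{a_n}.
\]
Both sides telescope. Since $a_n\geq nm_n$, it follows that
\[
\frac1{m_n}\geq c\log a_n\geq c\log n-c\log\frac1{m_n}
\geq c\log n-\frac{c}{m_n}.
\]
Hence $m_n\log n\leq1+1/c\leq73/q$, which is \eqref{eq:mass}. Finally,
$E(\Omega_n\,|\,G_n)=m_n/\pi_n=O(n/\log n)$ by \eqref{eq:KY}, and Markov's
inequality completes the proof. \qed

\begin{remark}
The pointwise estimate that \cite{LZ} derive from their super-solution
also follows, although we shall not need it. Let $n\geq4$ and
$k=\lfloor\sqrt n\rfloor$. By \eqref{eq:loss}, $u_n\leq\PP^{n-k}u_k$, and
$u_k$ vanishes outside $|z|\leq\sqrt n$. The standard Gaussian bound
$P_n(x)\leq Cn^{-1}e^{-|x|^2/(Cn)}$ (see \cite{HS}) and \eqref{eq:mass}
give
\[
u_n(x)\leq m_k\max_{|z|\leq\sqrt n}P_{n-k}(x-z)
\leq\frac{C}{n\log n}\,e^{-|x|^2/(Cn)} .
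\]
\end{remark}

\section{Typical Sites in Dimension 2: Proof of Theorem \ref{thm:typical}}
\label{sec:typical}

The next lemma reduces statements about the typical site to unconditional
expectations.

\begin{lemma}\label{lem:transfer}
Let $f_n:\Z^2\to[0,\infty)$ be random functions determined by the
branching random walk. If $E\sum_xU_n(x)f_n(x)=O(b_n)$, then
$f_n(S_n)=O_P(b_n)$ given $G_n$. The same holds with $o$ and $o_P$ in
place of $O$ and $O_P$.
\end{lemma}

\begin{proof}
Given the branching random walk, $S_n=x$ with probability $U_n(x)/Z_n$.
So for $K,\varepsilon>0$,
\[
P(f_n(S_n)>Kb_n\,|\,G_n)\leq P(Z_n\leq\varepsilon n\,|\,G_n)
+\frac{E\sum_xU_n(x)f_n(x)}{Kb_n\,\varepsilon n\pi_n}.
\]
By \eqref{eq:KY}, the first term tends to $P(Y\leq\varepsilon)$, which is
small with $\varepsilon$, and $n\pi_n$ has a positive limit.
\end{proof}

Summing \eqref{eq:pairs} over $i$ and adding the diagonal pairs gives, for
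$n\geq2$,
\begin{equation}\label{eq:Gamma}
\Gamma_n(y):=E\sum_xU_n(x)U_n(x+y)
=\delta_0(y)+\sigma^2\sum_{i=1}^nP_{2i}(y)\leq C\log n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Apply Lemma~\ref{lem:transfer} twice. For $f_n=U_n$, the expectation is
$\Gamma_n(0)=O(\log n)$. For $f_n=1/U_n$ on occupied sites and $f_n=0$
elsewhere, it is $E\Omega_n=O(1/\log n)$.
\end{proof}

\begin{remark}
The order in Theorem~\ref{thm:occ2d} is exact. By \eqref{eq:Gamma},
$\sum_xU_n(x)^2=O_P(n\log n)$ given $G_n$. Since
$Z_n^2\leq\Omega_n\sum_xU_n(x)^2$, Yaglom's theorem gives
$1/\Omega_n=O_P((\log n)/n)$ given $G_n$.
\end{remark}

\section{Clustering in Dimension 2: Proof of Theorem \ref{thm:ball}}
\label{sec:ball}

\subsection{Vacant sites: proof of (A)}

By \eqref{eq:llt}, $|P_{2i}(0)-P_{2i}(y)|$ is bounded both by $C/i$ and by
$C(1+|y|^2)/i^2$. Use the first bound for $i\leq1+|y|^2$ and the second
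for larger $i$. Then \eqref{eq:Gamma} gives
\[
E\sum_x\big(U_n(x)-U_n(x+y)\big)^2=2\big(\Gamma_n(0)-\Gamma_n(y)\big)
\leq C\log(2+|y|).
\]
Now observe that
\[
U_n(x)\indic_{\{U_n(x+y)=0\}}\leq
\indic_{\{U_n(x)>0\}}\,|U_n(x)-U_n(x+y)| .
\]
By Cauchy--Schwarz and \eqref{eq:mass},
\[
E\sum_xU_n(x)\indic_{\{U_n(x+y)=0\}}
\leq\big(E\Omega_n\cdot C\log(2+|y|)\big)^{1/2}
\leq C\left(\frac{\log(2+|y|)}{\log n}\right)^{1/2}.
\]
The right side tends to $0$ uniformly over the $O(\ell_n^2)$ sites $y$
with $|y|\leq\ell_n$. So Lemma~\ref{lem:transfer}, applied to
$f_n(x)=\sum_{|y|\leq\ell_n}\indic_{\{U_n(x+y)=0\}}$, gives
$f_n(S_n)=o_P(\ell_n^2)$. \qed

\subsection{Particles: proof of (B)}

Apply Lemma~\ref{lem:transfer} to $f_n(x)=\sum_{|y|\leq\ell_n}U_n(x+y)$.
The expectation is $\sum_{|y|\leq\ell_n}\Gamma_n(y)$, which is
$O(\ell_n^2\log n)$ by \eqref{eq:Gamma}. \qed

\begin{thebibliography}{99}

\bibitem{AN} Athreya, K.~B. and Ney, P.~E. (1972).
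\emph{Branching Processes}. Springer, New York.

\bibitem{BCL} Bai, T., Chen, X. and Lin, S. (2026). Critical branching
random walks on $\Z^2$: local survival probabilities and Yaglom limit
theorems. arXiv:2609.15538.

\bibitem{BCG} Bramson, M., Cox, J.~T. and Greven, A. (1993). Ergodicity of
critical spatial branching processes in low dimensions.
\emph{Ann. Probab.} \textbf{21} 1946--1957.

\bibitem{BG} Bramson, M. and Griffeath, D. (1980). Asymptotics for
interacting particle systems on $\Z^d$.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{53} 183--196.

\bibitem{Ca} Carlson, F. (1934). Une in\'egalit\'e.
\emph{Ark. Mat. Astr. Fys.} \textbf{25B} 1--5.

\bibitem{GV} Gmira, A. and V\'eron, L. (1984). Large time behaviour of the
solutions of a semilinear parabolic equation in $\mathbb{R}^N$.
\emph{J. Differential Equations} \textbf{53} 258--276.

\bibitem{HS} Hebisch, W. and Saloff-Coste, L. (1993). Gaussian estimates
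for Markov chains and random walks on groups.
\emph{Ann. Probab.} \textbf{21} 673--709.

\bibitem{LZ} Lalley, S.~P. and Zheng, X. (2011). Occupation statistics of
critical branching random walks in two or higher dimensions.
\emph{Ann. Probab.} \textbf{39} 327--368. arXiv:0707.3829.

\bibitem{LL} Lawler, G.~F. and Limic, V. (2010).
\emph{Random Walk: A Modern Introduction}. Cambridge Univ. Press.

\bibitem{LPP} Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual
proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann. Probab.} \textbf{23} 1125--1138.

\bibitem{Na} Nash, J. (1958). Continuity of solutions of parabolic and
elliptic equations. \emph{Amer. J. Math.} \textbf{80} 931--954.

\bibitem{PRR} Pek\"oz, E., R\"ollin, A. and Ross, N. (2020). Exponential
and Laplace approximation for occupation statistics of branching random
walk. \emph{Electron. J. Probab.} \textbf{25}. arXiv:1909.01617.

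\end{thebibliography}

\end{document}
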